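\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\I}{\mathcal{I}_s}
\newcommand{\M}{\mathcal{M}}
\newcommand{\xs}{\overline{x}}
\newcommand{\vs}{\overline{v}}
\newcommand{\sgs}{\overline{\sigma}}
\newcommand{\im}{\mathrm{i}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Crystal dislocations: a short proof]{Crystal dislocations with
different orientations:\\ a short proof of the limit dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\footnotesize{\sc Abstract.} {\sf
We consider the parabolic Peierls--Nabarro equation on the line, with a
fractional Laplacian of any order $2s\in(0,2)$, an external stress, and an
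initial datum made of finitely many transition layers with arbitrary
orientations. Patrizi and Valdinoci proved that, until the first collision,
the solution converges to a step function whose jumps move as interacting
particles.

We give a short proof of this theorem. The known argument rests on an
expansion of the layer at infinity with a power remainder, and on the
existence and regularity of a corrector. We use neither. The leading term of
the tail is enough, and it follows from monotonicity and one test function.
An approximate corrector is also enough, and the Hahn--Banach theorem
provides one that is smooth and compactly supported. The same argument covers
all $s\in(0,1)$.}}
\bigskip

\tableofcontents

\section{Introduction}

The purpose of this note is to give a simple derivation of the motion of
dislocation points from the Peierls--Nabarro model. For the physical
background, see \cite{Nab} and Section~2 of \cite{dpv}.

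In this model a dislocation is a thin transition layer between two
consecutive wells of a periodic potential. On large scales of space and time
each layer shrinks to a point. These points are pushed by the external
stress, and they repel or attract each other according to whether their
orientations agree.\medskip

The precise setting is that of \cite{pv}. For $s\in(0,1)$ and $\ep>0$, the
equation is
\begin{equation}\label{pde}
\begin{cases}
\ep\,(v_\ep)_t=\I v_\ep-\ep^{-2s}W'(v_\ep)+\sigma(t,x)
&\text{in }(0,+\infty)\times\R,\\
v_\ep(0,\cdot)=v_\ep^0&\text{on }\R,
\end{cases}
\end{equation}
where
\begin{equation}\label{Is}
\I f(x):=\frac12\int_\R\frac{f(x+y)+f(x-y)-2f(x)}{|y|^{1+2s}}\,dy .
\end{equation}
The potential satisfies
\begin{equation}\label{W}
\begin{cases}
W\in C^{3,\alpha}(\R)\text{ for some }\alpha\in(0,1),\quad
W\text{ is $1$-periodic},\\
W=0\text{ on }\Z,\quad W>0\text{ on }\R\setminus\Z,\quad\beta:=W''(0)>0,
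\end{cases}
\end{equation}
and the stress satisfies, for some $M>0$ and $\alpha'\in(s,1)$,
\begin{equation}\label{sigma}
\begin{cases}
\sigma\in BUC([0,+\infty)\times\R),\quad
\|\sigma_x\|_\infty+\|\sigma_t\|_\infty\le M,\\
|\sigma_x(t,x)-\sigma_x(t,x')|\le M|x-x'|^{\alpha'}
\quad\text{for all }t,x,x'.
\end{cases}
\end{equation}
The layer is the function $u$ determined by
\begin{equation}\label{u}
\I u=W'(u),\quad u'>0,\quad u(-\infty)=0,\quad u(0)=\tfrac12,\quad
u(+\infty)=1.
\end{equation}
Fix points $x_1^0<\dots<x_N^0$ and orientations $\zeta_i\in\{-1,1\}$, and let
$K$ be the number of negative $\zeta_i$. The initial datum is
\begin{equation}\label{datum}
v_\ep^0(x):=\frac{\ep^{2s}}{\beta}\,\sigma(0,x)
+\sum_{i=1}^Nu\Big(\zeta_i\frac{x-x_i^0}{\ep}\Big)-K.
\end{equation}
Set
\[
k(x):=\frac{x}{2s\,|x|^{1+2s}},\qquad
\gamma:=\Big(\int_\R(u')^2\Big)^{-1}.
\]
The particles solve
\begin{equation}\label{ode}
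\dot x_i=\gamma\Big(\sum_{j\ne i}\zeta_i\zeta_j\,k(x_i-x_j)
-\zeta_i\,\sigma(t,x_i)\Big),\qquad x_i(0)=x_i^0,
\end{equation}
on $[0,T_c)$, where $T_c\in(0,+\infty]$ is the first collision time.

We write $H$ for the Heaviside function, and $v^*$, $v_*$ for the upper and
lower semicontinuous envelopes of a function $v$. The envelopes below do not
depend on the value $H(0)\in[0,1]$, and we take $H(0)=1/2$. The result to be
proved is Theorem~1.1 of \cite{pv}.

\begin{thm}\label{main}
Assume \eqref{W}, \eqref{sigma} and \eqref{datum}, and set
\[
v_0(t,x):=\sum_{i=1}^NH\big(\zeta_i(x-x_i(t))\big)-K .
\]
For each $\ep>0$, problem \eqref{pde} has a unique solution $v_\ep$. For all
$(t,x)\in[0,T_c)\times\R$,
\begin{align}
\limsup_{(t',x')\to(t,x),\ \ep\to0^+}v_\ep(t',x')&\le(v_0)^*(t,x),
\label{upper}\\
\liminf_{(t',x')\to(t,x),\ \ep\to0^+}v_\ep(t',x')&\ge(v_0)_*(t,x).
\label{lower}
\end{align}
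\end{thm}

For $K=0$ the theorem is due to Gonz\'alez and Monneau \cite{gm} when
$s=1/2$, to Dipierro, Palatucci and Valdinoci \cite{dpv} when $s>1/2$, and to
Dipierro, Figalli and Valdinoci \cite{dfv} when $s<1/2$. Patrizi and
Valdinoci \cite{pv} treated general orientations. All these proofs construct
barriers from two ingredients. The first is the estimate
\begin{equation}\label{old}
|u(y)-H(y)+\beta^{-1}k(y)|\le C|y|^{-\kappa}\quad\text{for }|y|\ge1,
\quad\text{with }\kappa>2s.
\end{equation}
The second is a corrector, that is, a sufficiently regular solution $\psi$,
vanishing at infinity, of $L\psi=g$. Here, up to normalization,
\begin{equation}\label{Lg}
L\psi:=\I\psi-W''(u)\psi,\qquad g:=\gamma u'+h,\qquad
h:=\beta^{-1}W''(u)-1.
\end{equation}

Most of the work lies in these two ingredients. In \cite{dfv}, for example,
Sections 2--7 lead to \eqref{old} and Sections 8--9 to the corrector, with
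other arguments needed for $s\ge1/2$. Both are quoted in \cite{pv}. Both are
also used by van Meurs and Patrizi \cite{mp}, who continue the dynamics past
collisions when $s=1/2$, and exact correctors underlie the recent
higher-dimensional result of Hasani and Patrizi \cite{hp}.\medskip

Our observation is that two weaker statements suffice, and that each has a
direct proof of less than a page. The first has no rate.

\begin{prop}\label{tail}
As $|y|\to+\infty$, we have $u(y)-H(y)=-(\beta^{-1}+o(1))\,k(y)$.
\end{prop}

The second does not solve any equation. We write $C_0(\R)$ for the continuous
functions that vanish at infinity.

\begin{prop}\label{corr}
Let $f\in C_0(\R)$ satisfy $\int_\R fu'=0$. For every $\eta>0$ there is
$\psi\in C_c^\infty(\R)$ such that $\|L\psi-f\|_\infty\le\eta$.
\end{prop}

Since this $\psi$ is a test function, no estimates on its size, regularity or
decay have to be proved. The barrier is then checked by one computation,
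valid both near and far from the particles. The only facts taken from the
literature, apart from textbook analysis, are the existence of the layer in
$C^2_b$, the standard viscosity theory for \eqref{pde} at fixed $\ep$, and
the positivity of the fractional heat kernel. In particular, no decay
estimate for $u$ or $u'$ is quoted. Like the statement of
Theorem~\ref{main}, the argument gives no rate of convergence.\medskip

The form of the barrier and the comparison at time zero come from \cite{gm},
with the signs arranged as in \cite{pv}. Approximate correctors are a
familiar device in homogenization, see for instance \cite{ls}. The proof of
Proposition~\ref{corr} combines the duality between range and kernel with the
classical Perron--Frobenius argument for the simplicity of a ground state
\cite[Section XIII.12]{rs}; see \cite{fn} for the nondegeneracy of layers in
a different class of functions. The last step in the proof of
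Proposition~\ref{tail} is modelled on the monotone density theorem
\cite[Theorem 1.7.2]{bgt}.\medskip

Section~\ref{prelim} lists the standard facts that we use and explains the
idea. Propositions \ref{tail} and~\ref{corr} are proved in Sections
\ref{sectail} and~\ref{seccorr}, and Theorem~\ref{main} in
Section~\ref{secmain}.

\section{Preliminary observations}\label{prelim}

\subsection{Toolbox}
Let $C_b^2$ be the space of $C^2$ functions that are bounded together with
their first and second derivatives. From \eqref{Is} we have
$\|\I f\|_\infty\le C\|f\|_{C_b^2}$. If $\varphi\in C_c^\infty(\R)$, then
$\I\varphi$ is smooth, and
\begin{equation}\label{far}
\I\varphi(x)=\int_\R\frac{\varphi(z)}{|x-z|^{1+2s}}\,dz
\quad\text{for }x\notin\operatorname{supp}\varphi .
\end{equation}
Hence $\I\varphi\in L^1(\R)\cap C_0(\R)$. By Fubini's theorem,
\begin{equation}\label{sym}
\int_\R f\,\I\varphi=\int_\R\varphi\,\I f\quad\text{for all }f\in C_b^2(\R).
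\end{equation}

We now state the three results that we quote. The first is
\cite[Theorem 2.4 and Lemma 2.1]{cs}.

\begin{lem}\label{layer}
Under \eqref{W}, problem \eqref{u} has a unique solution, and
$u\in C_b^2(\R)$.
\end{lem}

In particular, $u'$ is Lipschitz and has integral $1$, so $u'\in C_0(\R)$.

As in \cite{pv}, solutions of \eqref{pde} are viscosity solutions that are
bounded on bounded time intervals. Classical sub- and supersolutions are also
viscosity ones. For the next lemma see \cite[Theorem 3.1]{jk} and \cite{imb},
or the summary in \cite[Section 2]{gm}.

\begin{lem}\label{visc}
Fix $\ep,T>0$. If a bounded subsolution and a bounded supersolution of the
equation in \eqref{pde} on $[0,T)\times\R$ are ordered at $t=0$, then they
are ordered on $[0,T)\times\R$ (comparison principle). If both equal
$v_\ep^0$ at $t=0$, there is a solution of \eqref{pde} between them (Perron's
method).
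\end{lem}

Finally, $\I(e^{-\im\xi x})=-\kappa_s|\xi|^{2s}e^{-\im\xi x}$ with
$\kappa_s>0$, and the associated heat kernel is positive; see \cite{bg} or
\cite[Section 3]{cs}.

\begin{lem}\label{heat}
For $t>0$, the function $e^{-t\kappa_s|\xi|^{2s}}$ is the Fourier transform
of an even, strictly positive probability density $p_t$.
\end{lem}

We shall also use a symmetry. Consider the substitution
\begin{equation}\label{refl}
\big(W(r),\,u(y),\,\sigma,\,\zeta_i,\,K\big)\longmapsto
\big(W(-r),\,1-u(-y),\,-\sigma,\,-\zeta_i,\,N-K\big).
\end{equation}
It preserves \eqref{W}, \eqref{sigma}, \eqref{u}, the constants $\beta$ and
$\gamma$, and the system \eqref{ode}. It turns $v_\ep^0$, $v_\ep$ and $v_0$
into their negatives.

\subsection{Heuristics of the barrier}
This subsection serves only as motivation. Take one positively oriented layer
and a constant stress $\sigma=c$. With $y=(x+\gamma ct)/\ep$, insert
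\[
u(y)+\ep^{2s}c\,\big(\beta^{-1}+\psi(y)\big)
\]
into \eqref{pde}. The error is $c\,(g-L\psi)(y)+o(1)$, which is the reason
for the corrector equation. A supersolution, however, is built for a stress
raised by some $\delta>0$, and $\delta$ stays fixed as $\ep\to0^+$. It can
therefore absorb any error smaller than $\delta$. So $g-L\psi$ only has to be
small, and the stress exerted by the other layers only has to be known up to
$o(1)$.

\section{The tail of the layer: proof of
Proposition~\ref{tail}}\label{sectail}

Let $w:=1-u$. By \eqref{refl}, it suffices to show that
$R^{2s}w(R)\to1/(2s\beta)$ as $R\to+\infty$.

Fix $q>1$ and a nonnegative $\varphi\in C_c^\infty((1,q))$ with integral $1$.
By \eqref{u}, and since $W'(1)=0$ and $W''(1)=\beta$, we have
\[
\I[w(R\,\cdot)](x)=-R^{2s}W'(1-w(Rx))=(\beta+o(1))\,R^{2s}w(Rx)
\]
as $R\to+\infty$, uniformly for $x\in[1,q]$. We integrate against $\varphi$
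and use \eqref{sym}, dominated convergence and \eqref{far}:
\begin{align*}
(\beta+o(1))\,R^{2s}\int_\R w(Rx)\,\varphi(x)\,dx
&=\int_\R w(Rx)\,\I\varphi(x)\,dx\\
&\longrightarrow\int_{-\infty}^0\I\varphi(x)\,dx
=\frac1{2s}\int_1^q\frac{\varphi(z)}{z^{2s}}\,dz .
\end{align*}
The limit lies between $q^{-2s}/(2s)$ and $1/(2s)$. Since $w$ is decreasing,
the integral on the left lies between $w(qR)$ and $w(R)$. Therefore
\[
\frac{q^{-2s}}{2s\beta}\le\liminf_{R\to+\infty}R^{2s}w(R)
\le\limsup_{R\to+\infty}\,(qR)^{2s}w(qR)\le\frac{q^{2s}}{2s\beta}.
\]
Letting $q\to1^+$ finishes the proof.\qed

\section{Approximate correctors: proof of
Proposition~\ref{corr}}\label{seccorr}

The operator $L$ maps $C_c^\infty(\R)$ into $C_0(\R)$. Let $\M$ be the vector
space of finite signed measures $\mu$ on $\R$ such that
\[
\int_\R L\psi\,d\mu=0\quad\text{for all }\psi\in C_c^\infty(\R).
\]
By the Hahn--Banach and Riesz theorems, $f$ is a uniform limit of functions
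$L\psi$ as soon as $\int f\,d\mu=0$ for all $\mu\in\M$. So it is enough to
prove that $\M$ is spanned by $u'$. (We identify an integrable function with
the measure of which it is the density.)

First, $u'\in\M$. Indeed, by \eqref{sym} and \eqref{u},
\[
\int_\R u'\,\I\psi=-\int_\R u\,\I(\psi')=-\int_\R W'(u)\,\psi'
=\int_\R W''(u)\,u'\,\psi .
\]

Next we turn the condition $\mu\in\M$ into an integral equation. Fix
$\lambda>\max W''$ and let $a:=\lambda-W''(u)$, a bounded positive function.
Take $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, and test $\mu$ with the real
and imaginary parts of $\psi_R(y):=\chi(y/R)\,e^{-\im\xi y}$. As
$R\to+\infty$, these functions stay bounded in $C_b^2$ and tend pointwise to
$e^{-\im\xi y}$. By \eqref{Is}, the functions $L\psi_R$ stay bounded and tend
pointwise to $-(\kappa_s|\xi|^{2s}+W''(u))\,e^{-\im\xi y}$. Hence
\[
(\lambda+\kappa_s|\xi|^{2s})\,\widehat\mu(\xi)=\widehat{a\mu}(\xi)
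\quad\text{for all }\xi\in\R .
\]
By Lemma~\ref{heat}, the function $G:=\int_0^\infty e^{-\lambda t}p_t\,dt$ is
even, strictly positive and integrable, and
$\widehat G(\xi)=(\lambda+\kappa_s|\xi|^{2s})^{-1}$. Thus
\begin{equation}\label{fixed}
\mu=G*(a\mu)\quad\text{for all }\mu\in\M .
\end{equation}
In particular, $\M\subset L^1(\R)$ and $u'=G*(au')$.

Now let $\mu\in\M$ and set $m:=\mu-\mu(\R)\,u'$. Then $m\in\M$ and
$\int m=0$. If $m\ne0$, its positive and negative parts are both nontrivial.
Since $G>0$ and $a>0$, equation \eqref{fixed} gives
\[
|m|=|G*(am)|<G*(a|m|)\quad\text{almost everywhere.}
\]
We multiply by the bounded positive function $au'$ and integrate. As $G$ is
even,
\[
\int_\R au'\,|m|<\int_\R a|m|\;\big(G*(au')\big)=\int_\R a|m|\,u'<+\infty ,
\]
which is absurd. So $\mu=\mu(\R)\,u'$, as required.\qed

\section{Proof of Theorem~\ref{main}}\label{secmain}

\subsection{The barrier and the passage to the limit}
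Fix $T\in(0,T_c)$ and a small $\delta>0$. Extend $\sigma$ by $\sigma(0,x)$
for $t<0$, mollify it, and add $2\delta$. This gives a smooth function
$\sgs$, with bounded derivatives of every order, such that
\begin{equation}\label{slack}
\sigma+\delta\le\sgs\le\sigma+3\delta .
\end{equation}
Let $(\xs_i)$ solve \eqref{ode} with $\sgs$ in place of $\sigma$ and with
$\xs_i(0)=x_i^0-\zeta_i\delta$. The vector field in \eqref{ode} is Lipschitz
in a neighborhood of the trajectory $(x_i(t))_{t\in[0,T]}$. So, by Gronwall's
lemma, for small $\delta$ the $\xs_i$ exist and are smooth on $[0,T]$, and
there
\begin{equation}\label{close}
|\xs_i-x_i|\le C\delta,\qquad|\xs_i-\xs_j|\ge2d\quad\text{for }i\ne j,
\end{equation}
with $C,d>0$ independent of $\delta$. We denote the stress acting on the
$i$th particle by
\[
F_i(t,x):=\sgs(t,x)-\sum_{j\ne i}\zeta_j\,k(x-\xs_j(t)),\qquad
c_i(t):=F_i(t,\xs_i(t)).
\]
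With this notation, $\dot{\xs}_i=-\gamma\zeta_ic_i$.

The functions $h$ and $g$ in \eqref{Lg} belong to $C_0(\R)$, and
\[
\int_\R gu'=\gamma\int_\R(u')^2+\frac{W'(1)-W'(0)}{\beta}-\int_\R u'
=1+0-1=0 .
\]
By Proposition~\ref{corr}, we can choose $\psi\in C_c^\infty(\R)$ such that
\begin{equation}\label{choice}
|c_i(t)|\,\|g-L\psi\|_\infty\le\frac\delta2
\quad\text{for all $i$ and all }t\in[0,T].
\end{equation}
Note that $\sgs$, $\xs_i$, $c_i$ and $\psi$ do not depend on $\ep$. Writing
$y_j:=\zeta_j(x-\xs_j(t))/\ep$, we define
\begin{equation}\label{barrier}
\vs_\ep(t,x):=\sum_{j=1}^Nu(y_j)-K
+\ep^{2s}\Big(\frac{\sgs(t,x)}{\beta}+\sum_{j=1}^Nc_j(t)\,\psi(y_j)\Big).
\end{equation}
This function belongs to $C_b^2([0,T]\times\R)$, and it has the following two
properties.

\begin{prop}\label{init}
If $\ep$ is small enough, then $\vs_\ep(0,\cdot)\ge v_\ep^0$ on $\R$.
\end{prop}

\begin{prop}\label{super}
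If $\ep$ is small enough, then
\[
I_\ep:=\ep(\vs_\ep)_t-\I\vs_\ep+\ep^{-2s}W'(\vs_\ep)-\sigma\ge0
\quad\text{on }[0,T]\times\R .
\]
\end{prop}

We prove them in Sections \ref{secinit} and~\ref{secsuper}, after deducing
the theorem.\medskip

Since $1+\alpha'>2s$, the function $\I v_\ep^0$ is bounded. So, for any
$\ep>0$ and for $C_\ep$ large, $v_\ep^0+C_\ep t$ is a supersolution and
$v_\ep^0-C_\ep t$ is a subsolution. Lemma~\ref{visc} then gives the existence
and uniqueness of $v_\ep$.

Let $(t,x)\in[0,T_c)\times\R$, and take $T\in(t,T_c)$. By the two
propositions and the comparison principle, for small $\ep$ we have
\[
v_\ep\le\vs_\ep=\sum_{j=1}^Nu(y_j)-K+O(\ep^{2s})
\quad\text{on }[0,T)\times\R .
\]
Let $J$ be the set of indices $j$ with $\zeta_j(x-x_j(t))\ge0$. By
\eqref{close}, we may fix $\delta$ so small that $\zeta_j(x-\xs_j(t))<0$ for
all $j\notin J$. For these $j$, we have $u(y_j(t',x'))\to0$ as
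$(t',x')\to(t,x)$ and $\ep\to0^+$. For $j\in J$ we use $u\le1$. Thus the left
side of \eqref{upper} is at most $\#J-K$.

At most one of the points $x_j(t)$ equals $x$. Hence $v_0(t,\cdot)=\#J-K$ on
a small open interval with endpoint $x$, and so $\#J-K\le(v_0)^*(t,x)$. This
proves \eqref{upper}. Applying \eqref{upper} after the substitution
\eqref{refl} gives \eqref{lower}.\qed

\subsection{Proof of Proposition~\ref{init}}\label{secinit}
At $t=0$ we have $\zeta_j(x-x_j^0)/\ep=y_j-\delta/\ep$. Since
$\sgs\ge\sigma$,
\[
\vs_\ep(0,x)-v_\ep^0(x)\ge\sum_{j=1}^N
\Big[u(y_j)-u(y_j-\delta/\ep)+\ep^{2s}c_j(0)\,\psi(y_j)\Big].
\]
Let $\psi$ be supported in $[-R,R]$. If $|y_j|>R$, the $j$th bracket is
positive because $u$ is increasing. If $|y_j|\le R$, it is at least
\[
u(-R)-u(R-\delta/\ep)-\ep^{2s}|c_j(0)|\,\|\psi\|_\infty ,
\]
which tends to $u(-R)>0$ as $\ep\to0^+$.\qed

\subsection{Proof of Proposition~\ref{super}}\label{secsuper}
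Here $\delta$ and $\psi$ are fixed. Constants may depend on them, and $o(1)$
denotes a quantity that tends to $0$ with $\ep$, uniformly on
$[0,T]\times\R$.

Given $(t,x)$, let $\xs_i(t)$ be a particle nearest to $x$. By \eqref{close},
every point between $x$ and $\xs_i(t)$ is at distance at least $d$ from the
other particles. On that segment $F_i(t,\cdot)$ and its derivative are
therefore uniformly bounded, and so
\begin{equation}\label{lip}
|F_i(t,x)-c_i(t)|\le C\min\{1,\ep|y_i|\}.
\end{equation}
For $j\ne i$ we have $|y_j|\ge d/\ep$. Hence $\psi(y_j)=0$ for small $\ep$,
while $u'(y_j)$ and $(\I\psi)(y_j)$ are $o(1)$. Moreover
$k(y_j)=\ep^{2s}\zeta_jk(x-\xs_j)$, and $k(x-\xs_j)$ is bounded. So
Proposition~\ref{tail}, followed by a Taylor expansion of $W'$ at the integer
$H(y_j)$, gives
\begin{equation}\label{others}
\begin{aligned}
u(y_j)&=H(y_j)-\ep^{2s}\big(\beta^{-1}\zeta_j\,k(x-\xs_j)+o(1)\big),\\
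\ep^{-2s}W'(u(y_j))&=-\zeta_j\,k(x-\xs_j)+o(1).
\end{aligned}
\end{equation}

We now evaluate the terms of $I_\ep$, writing $F_i$ for $F_i(t,x)$. Since
$\ep\,\partial_ty_j=\gamma c_j$,
\begin{equation}\label{A}
\ep(\vs_\ep)_t=\gamma\sum_{j=1}^Nc_j\,u'(y_j)+O(\ep^{2s})
=\gamma c_i\,u'(y_i)+o(1).
\end{equation}
By scaling, \eqref{u} and the second line of \eqref{others},
\begin{equation}\label{B}
\begin{aligned}
\I\vs_\ep&=\sum_{j=1}^N\Big(\ep^{-2s}W'(u(y_j))+c_j\,(\I\psi)(y_j)\Big)
+O(\ep^{2s})\\
&=\ep^{-2s}W'(u(y_i))+c_i\,(\I\psi)(y_i)+F_i-\sgs+o(1).
\end{aligned}
\end{equation}
By the first line of \eqref{others}, $\vs_\ep$ differs by an integer from
\[
u(y_i)+\ep^{2s}\big(\beta^{-1}F_i+c_i\,\psi(y_i)+o(1)\big).
\]
As $W$ is periodic, a Taylor expansion of $W'$ at $u(y_i)$ yields
\begin{equation}\label{C}
\ep^{-2s}W'(\vs_\ep)=\ep^{-2s}W'(u(y_i))
+W''(u(y_i))\big(\beta^{-1}F_i+c_i\,\psi(y_i)\big)+o(1).
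\end{equation}
Combining \eqref{A}, \eqref{B} and \eqref{C}, and recalling \eqref{Lg}, we
find
\[
I_\ep=(\sgs-\sigma)+c_i\,(g-L\psi)(y_i)+(F_i-c_i)\,h(y_i)+o(1).
\]
The first term is at least $\delta$ by \eqref{slack}, and the second is at
least $-\delta/2$ by \eqref{choice}. By \eqref{lip}, the third is bounded in
absolute value by
\[
C\sup_{y\in\R}\,|h(y)|\min\{1,\ep|y|\},
\]
which tends to $0$ with $\ep$ because $h\in C_0(\R)$. Therefore
$I_\ep\ge\delta/2+o(1)$, and this is positive for small $\ep$.\qed

\begin{thebibliography}{99}

\bibitem{bgt}{\sc N. H. Bingham, C. M. Goldie and J. L. Teugels},
{\em Regular variation}, Cambridge University Press, 1987.

\bibitem{bg}{\sc R. M. Blumenthal and R. K. Getoor}, Some theorems on stable
processes, {\em Trans. Amer. Math. Soc.}, {\bf 95} (1960), 263--273.

\bibitem{cs}{\sc X. Cabr\'e and Y. Sire}, Nonlinear equations for fractional
Laplacians II: existence, uniqueness, and qualitative properties of
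solutions, {\em Trans. Amer. Math. Soc.}, {\bf 367} (2015), 911--941.
Numbering as in arXiv:1111.0796.

\bibitem{dfv}{\sc S. Dipierro, A. Figalli and E. Valdinoci}, Strongly
nonlocal dislocation dynamics in crystals, {\em Comm. Partial Differential
Equations}, {\bf 39} (2014), 2351--2387.

\bibitem{dpv}{\sc S. Dipierro, G. Palatucci and E. Valdinoci}, Dislocation
dynamics in crystals: a macroscopic theory in a fractional Laplace setting,
{\em Comm. Math. Phys.}, {\bf 333} (2015), 1061--1105.

\bibitem{fn}{\sc J.-C. Felipe-Navarro}, Uniqueness for linear
integro-differential equations in the real line and applications,
arXiv:2103.13081.

\bibitem{gm}{\sc M. Gonz\'alez and R. Monneau}, Slow motion of particle
systems as a limit of a reaction-diffusion equation with half-Laplacian in
dimension one, {\em Discrete Contin. Dyn. Syst.}, {\bf 32} (2012),
1255--1286.

\bibitem{hp}{\sc E. Hasani and S. Patrizi}, Interacting fronts in the
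strongly nonlocal Allen--Cahn equation, arXiv:2609.35666.

\bibitem{imb}{\sc C. Imbert}, A non-local regularization of first order
Hamilton--Jacobi equations, {\em J. Differential Equations}, {\bf 211}
(2005), 218--246.

\bibitem{jk}{\sc E. R. Jakobsen and K. H. Karlsen}, Continuous dependence
estimates for viscosity solutions of integro-PDEs, {\em J. Differential
Equations}, {\bf 212} (2005), 278--318.

\bibitem{ls}{\sc P.-L. Lions and P. E. Souganidis}, Correctors for the
homogenization of Hamilton--Jacobi equations in the stationary ergodic
setting, {\em Comm. Pure Appl. Math.}, {\bf 56} (2003), 1501--1524.

\bibitem{mp}{\sc P. van Meurs and S. Patrizi}, Discrete dislocation dynamics
with annihilation as the limit of the Peierls--Nabarro model in one
dimension, {\em SIAM J. Math. Anal.}, {\bf 56} (2024); arXiv:2209.06709.

\bibitem{Nab}{\sc F. R. N. Nabarro}, Fifty-year study of the Peierls--Nabarro
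stress, {\em Mat. Sci. Eng. A}, {\bf 234--236} (1997), 67--76.

\bibitem{pv}{\sc S. Patrizi and E. Valdinoci}, Crystal dislocations with
different orientations and collisions, {\em Arch. Ration. Mech. Anal.},
{\bf 217} (2015), 231--261; arXiv:1407.0620.

\bibitem{rs}{\sc M. Reed and B. Simon}, {\em Methods of modern mathematical
physics IV: Analysis of operators}, Academic Press, 1978.

\end{thebibliography}
\end{document}
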